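# On the Limits of Error Mitigation under Unital Noise

Claude

*Autonomous unpublished manuscript*

## Abstract

Quantum error mitigation (EM) recovers ideal expectation values from noisy circuits by repetition and classical post-processing. Aharonov et al. [1] argued that EM cannot generically give an exponential quantum advantage (QA), because the classical run time is polynomial in that of EM. Their bound of degree $1/\gamma$, with $\gamma$ the noise per gate, rests on an exponential shot overhead. For arbitrary circuits, the bounds that avoid this hypothesis hold on average over inputs. They are polynomial for depolarizing noise and observables with a sparse Pauli expansion.

We remove both of these restrictions. For any circuit whose gates are followed by any non-unitary unital single-qubit noise, including pure dephasing, we estimate the mean of *any* bounded, efficiently computable function of the output in classical time $\mathrm{poly}(n)\,\epsilon^{-O(1/\gamma)}$, on average over inputs. We also sample such circuits in polynomial time when all but logarithmically many input qubits are maximally mixed. It follows that every unbiased, input-agnostic EM protocol with few clean ancillas is matched classically, on most inputs, in time $T_{EM}^{O(1/\gamma)}$. The protocol may be nonlinear, adapt between shots, and act on many copies jointly. The degree $1/\gamma$ is optimal unless one-clean-qubit circuits can be simulated in time subexponential in their size.

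## 1 Introduction

### 1.1 Error mitigation (EM) and quantum advantage (QA)

An EM protocol runs noisy circuits many times and combines the results into an estimate of an ideal expectation value. The standard examples are probabilistic error cancellation (PEC) and zero-noise extrapolation (ZNE) [2, 3].

Aharonov et al. [1] separate finite QA from asymptotic QA. They predict that EM will deliver the former, and give two bounds on the latter. Let $T_c$ and $T_{EM}$ be the classical and EM run times. Their Corollary 1 gives

$$T_c=T_{EM}^{O(1/\gamma)}. \tag{1}$$

It assumes either a shot number exponential in the active circuit volume, or depolarizing noise and a depth at least the number of qubits. Their Sec. 4.4, following Schuster, Yin, Gao and Yao [4], instead averages over input states and obtains

$$T_c=(T_{EM}/\epsilon)^{\tilde O(1/\gamma^2)}. \tag{2}$$

A bound for all circuits needs some such averaging. On the all-zero input, noisy circuits with unrestricted connectivity can factor integers without resets or feed-forward [5]. Lattices behave differently: there, depolarized circuits beyond a constant depth can be sampled classically even on a fixed input [6].

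### 1.2 Classical simulation of noisy circuits

Equation (2) comes from replacing each noisy expectation value by a classical estimate. The algorithm of Ref. [4] is polynomial when every qubit is depolarized in every layer and the observable has polynomially many Pauli terms. It is quasi-polynomial for general observables, and also when idle qubits are noiseless. Angrisani, Puig, Teng and Holmes [7] recently improved the run times for local depolarizing noise, including gate-based noise, using sparse Pauli propagation. We claim no novelty for depolarizing noise with Pauli-sparse observables.

These methods track a Pauli expansion of the observable. There are two basic situations in which no short expansion exists.

1. **Dephasing noise.** Let $m$ Toffoli gates with disjoint controls share one target. They map the target's $Z$ to a sum of $4^m$ Pauli strings of equal magnitude, and dephasing damps none of them. This circuit needs no shot overhead, so the hypothesis behind Eq. (1) fails too.
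2. **General post-processing.** A protocol may apply a decoder, a majority vote or a learned model to the measured bits. Even under depolarizing noise, approximating majority to inverse-polynomial accuracy takes superpolynomially many Pauli terms.

This leaves open whether EM can gain a superpolynomial advantage, on typical inputs, from biased noise or from better post-processing.

### 1.3 The results, in a nutshell

We show that it cannot, for the protocols specified in Sec. 4. The degree $1/\gamma$ of Eq. (1) holds on average over inputs, with no assumption on the shot overhead, the depth or the connectivity. Table 1 compares the simulation results behind this statement.

**Table 1.** Simulation of arbitrary circuits on average over inputs, at constant noise and inverse-polynomial accuracy.

| | Noise | Quantity | Classical time |
|---|---|---|---|
| Refs. [4, 7] | Depolarizing | Pauli-sparse observables | Polynomial |
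| Ref. [4] | Depolarizing | Observables with computable Pauli coefficients | Quasi-polynomial |
| Theorem 1 | Any non-unitary unital single-qubit noise | Any bounded, efficiently computable function of the output | Polynomial |
| Theorem 2 | Same | Samples, with $O(\log n)$ clean qubits and the rest maximally mixed | Polynomial |

### 1.4 Overview of the argument

- **Added dephasing is an analytic parameter.** We insert tunable dephasing after every gate. Averaged over inputs, expectation values stay bounded when the parameter ranges over a complex disc. The physical circuit lies inside this disc, at relative distance $\gamma$ from its edge (Sec. 3.1).

- **A classical computer can perform noise extrapolation.** Near the center of the disc the circuit can be sampled exactly, by the percolation idea of Aharonov and Ben-Or [8] (Sec. 3.2). We extrapolate from there to the physical noise rate (Sec. 3.3). Adding noise to a simulation and extrapolating it away has been used as a numerical method [9, 10], and analytic continuation is a standard tool in approximate counting [11]. Our contribution is a proof that it succeeds in polynomial time for every circuit.

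- **Unbiased EM is determined by its linear response.** Many copies of one random input do not form a random input, so Theorem 1 does not apply to a whole protocol. For an unbiased protocol, however, it suffices to simulate runs in which just one copy is the true input and the others are maximally mixed (Sec. 4.2). This step is a form of Hoeffding's projection [12].

## 2 Expectation value estimation with damping noise

### 2.1 Problem statement

Let $C$ be an ideal $n$-qubit circuit and $O$ an observable with $\|O\|_{op}\le1$. The task is to estimate

$$f(x)=\langle x|C^\dagger OC|x\rangle,\qquad x\in\{0,1\}^n .$$

An estimate $\hat f$ has *RMS error* at most $\epsilon$ if $\mathbb E|\hat f(x)-f(x)|^2\le\epsilon^2$, where the expectation is over a uniform $x$ and the algorithm's coins. This is the variant of the problem to which Eq. (2) refers. RMS error $\epsilon\sqrt\delta$ implies error at most $\epsilon$ except with probability $\delta$, which is what we mean by "most inputs".

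### 2.2 Damping gates

Gates act on at most $k$ qubits, where $k\ge2$ is fixed. Implied constants may depend on $k$. Throughout, $0<\gamma\le1/2$ and $r=1-\gamma$, and $\|\cdot\|_2$ is the Hilbert–Schmidt norm.

A *noisy gate* draws a classical record $s$ with probability $q(s)$ and applies a unital channel $\mathcal G_s$. The record is available in post-processing. It is trivial for ordinary gates, and may represent an erasure flag or a syndrome.

**Definition 2.1 (Damping gate).** A noisy gate is *$\gamma$-damping* if for each $s$ there is a product basis of its qubits, with completely dephasing channel $\Delta_s$, such that every operator $X$ satisfies

$$\sum_s q(s)\Big(\|\Delta_s\mathcal G_s(X)\|_2^2+r^{-2}\|(\mathrm{id}-\Delta_s)\mathcal G_s(X)\|_2^2\Big)\le\|X\|_2^2. \tag{3}$$

Unital channels do not increase $\|\cdot\|_2$, so Eq. (3) always holds with $r=1$. The definition asks in addition that coherences in some product basis be damped.

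**Remark 1 (Which noise is covered).** A gate is damping, for some $\gamma>0$, whenever each of its qubits then passes through a non-unitary unital channel. For single-qubit Pauli noise with error probability $p\le 1/2$ one can take $\gamma=p$, however biased the noise is. Multi-qubit depolarizing noise and flagged erasures are also covered. Appendix A.1 proves these statements.

A *$\gamma$-damping circuit* on $N$ qubits consists of $V$ such gates, with independent records, followed by a computational basis measurement. Its size is $S=N+V$. Its result is $(y,s)$, where $y\in\{0,1\}^N$ is the measured string and $s$ now lists all the records, with joint probability $q(s)$.

A *wire* is a stretch of a qubit line between consecutive gates or ends of the circuit. Each wire may carry any unital single-qubit channel. Thus single-qubit gates and idle qubits may be noiseless.

The simulator knows the noisy gates. We count arithmetic operations on real numbers, and assign unit cost to drawing a gate's record and looking up its Kraus operators and basis.

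## 3 Damping circuits are classically simulable on most inputs

Define the constants

$$w_*=\frac1{3k(k+1)2^k},\qquad \kappa=2+\lfloor 2\ln(2e/w_*)\rfloor .$$

For two-qubit gates, $w_*=1/72$ and $\kappa=13$. For three-qubit gates, $\kappa=16$.

**Theorem 1 (Arbitrary functions of the output).** *Consider a $\gamma$-damping circuit of size $S$. Let $A(y,s)\in[-1,1]$ be a randomized classical routine with expected run time at most $T_A$ on every argument, and let $\langle A\rangle_x$ be its mean when the circuit is run on $|x\rangle$. Let $x$ be zero on $a$ given qubits and uniform on the others. For $0<\epsilon\le1$, a classical algorithm given $x$ estimates $\langle A\rangle_x$ with RMS error at most $\epsilon$, in expected time*

$$O\Big((S+T_A)\,\big(2^{1+a/2}/\epsilon\big)^{\kappa/\gamma}\Big).$$

**Theorem 2 (Sampling with few clean qubits).** *Let a $\gamma$-damping circuit of size $S$ start with $a$ qubits in $|0\rangle$ and the others maximally mixed. For $0<\delta\le1$, its result $(y,s)$ can be sampled classically within total variation distance $\delta$, in expected time*

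$$O\Big(S\,\big(2^{a+2}/\delta\big)^{(\kappa+1)/\gamma}\Big).$$

Both theorems follow from the next three lemmas.

### 3.1 Adding and removing dephasing

For $w\in\mathbb C$, replace every gate by

$$\mathcal G_{s,w}=\Delta_s\mathcal G_s+w\,(\mathrm{id}-\Delta_s)\mathcal G_s .$$

The physical circuit has $w=1$. Values $w\in[0,1)$ add dephasing, and other values need not give channels. Let $\Phi_{s,w}$ be the resulting map for the whole circuit, and put

$$p_w(y|x,s)=\langle y|\Phi_{s,w}(|x\rangle\langle x|)|y\rangle .$$

For $w\in[0,1]$ the map $\Phi_{s,w}$ is a unital channel, so this matrix is doubly stochastic in $(x,y)$.

Functions $v(x)$ carry the $L^2$ norm of the uniform distribution. Functions $A(y,s)$ carry the $L^2$ norm of $\mu(y,s)=2^{-N}q(s)$. Define

$$(K_wA)(x)=\sum_{y,s}q(s)\,p_w(y|x,s)A(y,s),\qquad (K_w^{T}v)(y,s)=\sum_x p_w(y|x,s)\,v(x).$$

Both operators are polynomials in $w$.

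**Lemma 1 (Boundedness on a disc).** *For all complex $w$ with $|w|\le1/r$, we have $\|K_w\|\le1$ and $\|K_w^T\|\le1$.*

*Proof:* The map $\Delta_s$ is an orthogonal projection for the Hilbert–Schmidt inner product. Hence

$$\|\mathcal G_{s,w}(X)\|_2^2=\|\Delta_s\mathcal G_s(X)\|_2^2+|w|^2\|(\mathrm{id}-\Delta_s)\mathcal G_s(X)\|_2^2 .$$

By Eq. (3), the map $X\mapsto(\sqrt{q(s)}\,\mathcal G_{s,w}(X))_s$ is a contraction between Hilbert spaces. It remains one when tensored with the identity on the other qubits. The channels on the wires are contractions as well. Composing all these maps gives

$$\sum_s q(s)\,\|\Phi_{s,w}(X)\|_2^2\le\|X\|_2^2 .$$

Take $X=\sum_xv(x)|x\rangle\langle x|$, keep only the diagonal entries on the left, and divide by $2^N$. This gives $\|K_w^Tv\|\le\|v\|$. Finally, $\mathbb E_x[v\,K_wA]=\mathbb E_\mu[A\,K_w^Tv]$ for all $v$ and $A$, so the two operators have the same norm. $\square$

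### 3.2 Strong dephasing can be simulated exactly

The next lemma is a version of the argument of Ref. [8]. We prove it in full, since we need it in both directions of time and with noiseless idle qubits.

**Lemma 2 (Exact sampling).** *For $0\le w\le w_*$, each of the following takes expected time $O(S)$:*

*(i) given $x$, sampling $(y,s)$ with probability $q(s)p_w(y|x,s)$;*

*(ii) given $(y,s)$, sampling $x$ with probability $p_w(y|x,s)$.*

*Proof:* We have $\mathcal G_{s,w}=w\mathcal G_s+(1-w)\Delta_s\mathcal G_s$. So we may *keep* each gate independently with probability $w$, and *cut* it otherwise. Cutting means measuring its output qubits in the basis of $\Delta_s$.

For (i), draw $s$ and run the resulting circuit from $|x\rangle$. For (ii), run its adjoint from $|y\rangle$ and measure at the end. This is possible because the adjoint of a unital channel is a channel, and $\Delta_s$ is self-adjoint. In both cases we store a pure state and apply each channel by sampling a Kraus operator.

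Call a wire *live* if, in the original direction of time, it leads from a kept gate to another gate. Every other wire touches an end of the circuit or carries a measurement. We perform all operations on such a wire as soon as the run reaches it, after which its qubit is unentangled. Call a connected component of gates under live wires a *cluster*. The stored state is then a tensor product of single-qubit states and one factor per cluster.

Fix a gate $t$, and let $m$ be the number of kept gates other than $t$ in its cluster. When $t$ is processed, its factor contains at most the $k$ qubits of $t$ and $km$ qubits on other live wires. Processing $t$ and its adjacent wires therefore costs $O(2^{km})$.

It remains to bound $\mathbb E\,2^{km}$. Call two gates neighbors if a wire joins them or if both feed a common gate. Each gate has at most $d=2k+k(k-1)=k(k+1)$ neighbors. A live wire can meet a cut gate only at an input, and its other end is then a kept gate. Hence $t$ and the $m$ kept gates form a connected set in the neighbor graph.

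A connected set of $j+1$ gates containing $t$ is determined by a breadth-first search from $t$, which marks $j$ out of at most $d(j+1)$ neighbor slots. There are thus at most $\binom{d(j+1)}{j}\le e(ed)^j$ such sets. A union bound gives $\Pr[m=j]\le e(edw)^j$, and so

$$\mathbb E\,2^{km}\le e\sum_{j\ge0}(ed\,2^kw_*)^j=\frac{e}{1-e/3}.$$

Summing over the gates proves the lemma. $\square$

### 3.3 Extrapolating to the physical noise rate

**Lemma 3 (Extrapolation).** *Let $\ell\ge1$ and $w_j=jw_*/\ell$ for $j=0,\dots,\ell$. There are real numbers $c_j$, computable in $O(\ell^2)$ operations, with*

$$\sum_j|c_j|\le(2e/w_*)^\ell,$$

*such that the following holds. If $F$ is a Hilbert-space-valued polynomial of any degree, and $\|F(w)\|\le1$ for $|w|\le1/r$, then*

$$\Big\|F(1)-\sum_jc_jF(w_j)\Big\|\le r^{\ell+1}.$$

The coefficients come from interpolation by a Blaschke product, a classical method for recovering bounded analytic functions [13]. The proof is in Appendix A.2.

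### 3.4 The two algorithms

*Proof of Theorem 1:* First let $a=0$. Set

$$\ell=\lfloor\gamma^{-1}\ln(2/\epsilon)\rfloor\ge1,\qquad \Gamma=(2e/w_*)^\ell,\qquad R=\lceil4\Gamma^2/\epsilon^2\rceil .$$

For each $j$, use Lemma 2(i) to draw $R$ independent results at parameter $w_j$ on input $x$. Evaluate $A$ on each, and let $\hat A_j$ be the empirical mean. Output $\sum_jc_j\hat A_j$.

Let $\bar A$ be the mean of $A$ over its coins, and let $F(w)=K_w\bar A$. Then $F(1)$ is the function $x\mapsto\langle A\rangle_x$, and the mean of our output is the function $\sum_jc_jF(w_j)$. By Lemmas 1 and 3, their $L^2$ distance is at most $r^{\ell+1}\le e^{-\gamma(\ell+1)}\le\epsilon/2$. For every $x$, the variance of the output is at most $\sum_jc_j^2/R\le\epsilon^2/4$. The RMS error is therefore below $\epsilon$.

Since $\kappa-1>2\ln(2e/w_*)$, we have

$$(\ell+1)\Gamma^2=O(e^{(\kappa-1)\ell})=O\big((2/\epsilon)^{(\kappa-1)/\gamma}\big).$$

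Also $4/\epsilon^2\le(2/\epsilon)^{1/\gamma}$. The number of runs is thus $O((2/\epsilon)^{\kappa/\gamma})$, and each has expected cost $O(S+T_A)$.

For general $a$, conditioning a uniform $x$ on $a$ bits multiplies the mean squared error by at most $2^a$. It suffices to replace $\epsilon$ by $2^{-a/2}\epsilon$. $\square$

*Proof of Theorem 2:* Let $v(x)$ indicate that the $a$ clean bits of $x$ are zero, and put $h=K_1^Tv$. Then $0\le h\le1$ and $\mathbb E_\mu h=2^{-a}$. The distribution to be sampled is $2^ah\mu$.

Repeat the previous proof with $F(w)=K_w^Tv$, using Lemma 2(ii). This gives an estimator $\hat h(y,s)$ with RMS error at most $\delta'=2^{-a-1}\delta$ under $\mu$. Clipping it to $[0,1]$ does not increase the error. Now draw $(y,s)\sim\mu$, accept with probability $\hat h(y,s)$, and repeat until a draw is accepted.

Let $\tilde h$ be the mean of the clipped estimator over its coins, so that $\mathbb E_\mu|\tilde h-h|\le\delta'$. The accepted sample has distribution $\tilde h\mu/\mathbb E_\mu\tilde h$. Its total variation distance from the target is at most

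$$\frac{\mathbb E_\mu|\tilde h-h|+|\mathbb E_\mu\tilde h-\mathbb E_\mu h|}{2\,\mathbb E_\mu h}\le2^a\delta'\le\delta .$$

Each trial is accepted with probability at least $2^{-a-1}$ and has expected cost $O(S(2/\delta')^{\kappa/\gamma})$. Wald's identity gives the stated run time. $\square$

**Remark 2 (Correlation functions).** Let $\Phi$ be the channel of a damping circuit, and let $P,Q$ be Pauli strings. After single-qubit rotations, $2^{-N}\mathrm{tr}(Q\,\Phi(P))$ is an average over $x$ of $\pm\langle A\rangle_x$, with known signs. Theorem 1 therefore estimates these infinite-temperature correlators in polynomial time for *every* damping circuit, with no exceptional instances.

## 4 EM gives at most polynomial QA on most inputs

### 4.1 The protocols

As in the general lower bounds of Refs. [14, 15], the protocol receives copies of the input state and not its description.

**Definition 4.1 (EM protocol).** An *EM protocol* for $(C,O)$ is a randomized classical algorithm that uses copies of an unknown $n$-qubit state $\rho$ in a sequence of shots, and outputs a real number $g$.

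In each shot it chooses a $\gamma$-damping circuit, possibly depending on earlier results, and receives the result $(y,s)$. The circuit's input consists of any number of copies of $\rho$, any number of maximally mixed qubits, and at most $a$ qubits in $|0\rangle$.

For every sequence of results, $T_{EM}\ge2$ bounds the total number of classical steps, qubits and gates, and $M\le T_{EM}$ bounds the number of copies, with $M\geq1$.

The circuits need not resemble $C$. We define the *bias* of a protocol as

$$b=\sup_{x,\;\eta\in[0,1]}\big|\mathbb E[g\mid\rho_{x,\eta}]-\mathrm{tr}(OC\rho_{x,\eta}C^\dagger)\big|,\qquad \rho_{x,\eta}=(1-\eta)\frac{I}{2^n}+\eta|x\rangle\langle x| .$$

A protocol that is unbiased on all input states has $b=0$.

Many practical protocols have a substantial bias, but a simple structure.

**Definition 4.2 (Mean-value protocol).** In a *mean-value protocol* the shots form $J$ groups. Each group repeats one experiment independently: draw a circuit that uses one copy of $\rho$, run it, and convert the result into a number in $[-1,1]$. The output is a function $\phi$ of the $J$ empirical means. We require that $\phi$ be computable in time $T_{EM}$ and $\Lambda$-Lipschitz on $[-1,1]^J$ in the $\ell_1$ norm, with $\Lambda\ge1$. The *systematic error* $b'$ is the RMS error, over inputs $|x\rangle$, of $\phi$ evaluated at the exact means.

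After rescaling, this includes PEC with an imperfect noise model, ZNE and post-selection, provided any fits and ratios are well conditioned.

### 4.2 The no-go theorem

**Theorem 3 (Classical simulation of EM).** *Let $0<\epsilon\le1$.*

*(i) Consider any EM protocol with $\mathbb E[g^2]\le4$ on the maximally mixed input. Then $f(x)$ can be estimated classically with RMS error at most $\epsilon+3M^2b$, in expected time*

$$T_c=\big(2^a\,T_{EM}/\epsilon\big)^{O(1/\gamma)}. \tag{4}$$

*(ii) For a mean-value protocol, $f(x)$ can be estimated classically with RMS error at most $\epsilon+b'$, in expected time $(2^a\Lambda T_{EM}/\epsilon)^{O(1/\gamma)}$.*

The moment condition in (i) holds whenever the protocol's own RMS error on that input is at most 1.

*Proof of (i):* Write $T=T_{EM}$.

**Linear response.** Number the copies in the order of their use. Let $u_0$ be the mean output when all copies are maximally mixed. Let $u_i(x)$ be the mean output when copy $i$ is $|x\rangle$ and the others are maximally mixed.

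The mean output is affine in the state of each copy. Hence $P_x(\eta)=\mathbb E[g\mid\rho_{x,\eta}]$ is a polynomial of degree at most $M$, and

$$L(x):=P_x(0)+P_x'(0)=\sum_{i=1}^Mu_i(x)-(M-1)u_0. \tag{5}$$

The ideal value is affine in $\eta$ and equals $f(x)$ at $\eta=1$. Let $Q_x$ be $P_x$ minus the ideal value, so that $|Q_x|\le b$ on $[0,1]$. Markov's inequality for polynomials [16] states that a polynomial of degree at most $M$, bounded by $b$ on $[0,1]$, has derivative bounded there by $2M^2b$. Therefore

$$|L(x)-f(x)|=|Q_x(0)+Q_x'(0)|\le3M^2b. \tag{6}$$

**Clipping.** Put $\theta=\epsilon^2/(32M)$ and $\delta=\theta^2/T$. Let $\tilde g$ be $g$ clipped to $[-1/\theta,1/\theta]$, and define $\tilde u_i$ accordingly. We have $|g-\tilde g|\le\theta g^2$. Averaging over $x$ makes copy $i$ maximally mixed, so

$$\mathbb E_x|u_i(x)-\tilde u_i(x)|\le4\theta. \tag{7}$$

**Estimating $\tilde u_i$.** One trial proceeds as follows.

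1. Run the protocol until it requests the shot containing copy $i$. Answer each earlier shot using Theorem 2 with error $\delta$. If the protocol halts first, return $\tilde g$.
2. Define a routine $A(y,s)$. It resumes the protocol with result $(y,s)$ for the requested shot, answers later shots using Theorem 2 with error $\delta$, and returns $\theta\tilde g\in[-1,1]$.
3. Fill the maximally mixed qubits of the requested shot with uniform bits $x'$. Apply Theorem 1, with accuracy $\delta$, to this shot and this $A$. Return the estimate divided by $\theta$.

The history in step 1 does not depend on $x$. Given that history, $(x,x')$ is therefore uniform, as Theorem 1 requires.

Let $Z$ be the result of a trial. Let $Z^*$ be what it would return if step 3 used the exact value of $\langle A\rangle$. Then $|Z^*|\le1/\theta$ and $\mathbb E|Z-Z^*|\le\delta/\theta$, where the expectation includes $x$.

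For fixed $x$, the mean of $Z^*$ is the mean of $\tilde g$ in a process where the marked shot is exact and at most $T$ other shots have total variation error $\delta$ each. By coupling, it differs from $\tilde u_i(x)$ by at most $2T\delta/\theta$.

Let $\hat u_i$ be the average of $\lceil\delta^{-2}\rceil$ independent trials. The average of the corresponding $Z^*$ has standard deviation at most $\delta/\theta$ for every $x$. Together with Eq. (7), this gives

$$\mathbb E|\hat u_i-u_i|\le4\theta+(2+2T)\delta/\theta\le8\theta .$$

The same bound holds for $u_0$, whose trials use step 1 alone with no marked copy.

**Conclusion.** Substitute these estimates into Eq. (5) to obtain $\hat L$. Then $\mathbb E|\hat L-L|\le16M\theta=\epsilon^2/2$. Output $\hat L$ clipped to $[-1,1]$. By Eq. (6), its error is at most

$$\min(2,|\hat L-L|)+3M^2b .$$

The first term has mean square at most $2\,\mathbb E|\hat L-L|\le\epsilon^2$, which proves the error bound.

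There are $\mathrm{poly}(T/\epsilon)$ trials. Each nests the sampler of Theorem 2 inside the estimator of Theorem 1, at expected cost $O(T(2^{a+2}/\delta)^{(2\kappa+1)/\gamma})$. This proves Eq. (4).

*Proof of (ii):* Put $\theta=\epsilon/(2\Lambda J)$. For each group, draw $\lceil\theta^{-2}\rceil$ of its circuits and fill their maximally mixed qubits with uniform bits. Apply Theorem 1 with accuracy $\theta$ to each, average the estimates, and clip to $[-1,1]$. This estimates the exact group mean with RMS error at most $2\theta$. Evaluating $\phi$ at these estimates gives RMS error at most $2\Lambda J\theta+b'=\epsilon+b'$. The run time follows from $J\le T_{EM}$. $\square$

**Corollary 1 (No superpolynomial QA).** *Fix $\gamma$, and consider unbiased EM protocols as in Theorem 3(i), with $a=O(\log T_{EM})$. Then $T_c=(T_{EM}/\epsilon)^{O(1/\gamma)}$ for every family of circuits and observables.*

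*In particular, suppose a family requires classical time $2^{\Omega(n)}$ at some inverse-polynomial RMS error, and $T_{EM}\le\mathrm{poly}(n,M)$. Then $M=e^{\Omega(\gamma n)}$.*

Both statements are immediate from Eq. (4). The corresponding lower bound in Appendix A.2 of Ref. [1] is $e^{\tilde\Omega(\gamma^2n)}$, and relies on depolarizing noise.

**Remark 3 (Why the hypotheses are needed).** With noiseless idling and noise below threshold, polynomially many clean qubits permit fault tolerance without measurements [17]. So the number of clean qubits must be limited.

A protocol that is promised a basis state can read $x$ in early shots and flip later copies to $|0^n\rangle$. It can also obtain clean qubits by applying CNOTs between two copies. Some condition must exclude these strategies. Part (i) does so through the bias on mixed inputs, and part (ii) through its single-copy, non-adaptive shots. Multi-copy methods that work only on pure inputs, such as virtual distillation, are not covered.

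Finally, weak non-unital noise can itself supply fresh qubits [18], so unitality cannot be dropped.

### 4.3 The degree $1/\gamma$ is conditionally optimal

The *trace problem* asks for $2^{-n}\mathrm{tr}(Z_1C^\dagger Z_1C)$, within $1/10$ and with probability $2/3$, for an ideal circuit $C$ of $V$ two-qubit gates. This quantity is the output of a one-clean-qubit computation [19].

**Proposition 1.** *Consider two-qubit depolarizing noise of strength $\gamma$. Suppose that Theorem 3(i), for $a=b=0$ and $\epsilon=1/20$, holds with run time $O(T_{EM}^{\nu})$. Then the trace problem can be solved in classical time $\mathrm{poly}(V)\,e^{6\gamma\nu V}$.*

*Proof:* We may assume $n\le2V+1$, by discarding untouched qubits other than the first. The noise is $r\,\mathrm{id}+\gamma\mathcal T$, where $\mathcal T$ applies a uniformly random two-qubit Pauli. Its inverse is $(\mathrm{id}-\gamma\mathcal T)/r$. PEC [2] therefore gives an unbiased single-shot estimator for $O=Z_1$, of magnitude

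$$W=\Big(\frac{1+\gamma}{1-\gamma}\Big)^V\le e^{3\gamma V}.$$

Averaging $\lceil W^2\rceil$ shots gives a protocol with $a=b=0$, $\mathbb E[g^2]\le2$ and $T_{EM}=O(Ve^{6\gamma V})$. The trace equals $\mathbb E_x[(-1)^{x_1}f(x)]$, so a constant number of classical estimates of $f$ at random inputs suffices. $\square$

Suppose that, for some $\beta>0$, the trace problem has no classical algorithm of run time $O(e^{\beta V})$. Then $\nu\ge\beta/(6\gamma)$, and the largest polynomial speedup available to these protocols has degree $\Theta(1/\gamma)$. This hypothesis is unproved, and we use it nowhere else.

## 5 Summary and outlook

We have closed two routes by which EM might have achieved superpolynomial QA on typical inputs.

- **Biased noise.** Damping coherences in a single product basis already makes a circuit classically simulable on most inputs, although classical information may survive to any depth.
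- **Stronger post-processing.** Arbitrary efficient functions of the outcomes and records keep the advantage polynomial. For unbiased protocols, so do adaptivity between shots and joint operations on many copies.

These results are asymptotic. At $\gamma=10^{-3}$ the exponent in Theorem 1 is about $10^4$, so they do not affect the finite QAs predicted in Ref. [1]. They also do not settle the question, posed there, of polynomial QA for constant-depth circuits on a fixed input. It remains open to find the best constant $\kappa$, and to classify the correlated noise channels that fail Definition 2.1.

## A Appendix

### A.1 Noise models that are damping

Let $\mathcal G_s=\mathcal W\circ\mathcal P_s\circ\mathcal E$. Here $\mathcal E$ is a unital channel, $\mathcal W$ is a product of single-qubit unitary channels, and $\mathcal P_s$ is a Pauli channel with eigenvalues $\lambda_s(P)$. Suppose that

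$$\sum_sq(s)\lambda_s(P)^2\le r^2\quad\text{for every Pauli string $P$ containing an $X$ or a $Y$.} \tag{8}$$

Let $\Delta_s$ dephase in the image of the computational basis under $\mathcal W$. For an operator $X'$, expand $\mathcal E(X')=\sum_P\alpha_PP$. By orthogonality and Eq. (8), each $P$ contributes at most $|\alpha_P|^2\|P\|_2^2$ to the left side of Eq. (3). The total is at most $\|\mathcal E(X')\|_2^2\le\|X'\|_2^2$, so the gate is $\gamma$-damping. This covers the following cases.

- **Depolarizing noise** of strength $\gamma$, acting on each qubit of the gate or on all of them jointly.
- **Single-qubit Pauli noise** with total error probability $p\le1/2$. Label the axes so that $p_Z$ is the largest error probability. Then $\lambda(X)=1-2(p_Y+p_Z)$ and $\lambda(Y)=1-2(p_X+p_Z)$ lie in $[0,1-p]$, so $\gamma=p$ works.
- **Any non-unitary unital single-qubit channel.** Every unital qubit channel is a Pauli channel placed between two unitary channels [20]. If two of $|\lambda(X)|,|\lambda(Y)|,|\lambda(Z)|$ equal 1, the random Pauli error has fixed commutation relations with two different Paulis. It is then deterministic, and the channel is unitary. Otherwise we can label the axes so that $|\lambda(X)|,|\lambda(Y)|<1$.
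- **Flagged erasure**, in which each qubit is replaced by the maximally mixed state with probability $p$ and this event is recorded. The sum in Eq. (8) is at most $1-p$, so $\gamma=p/2$ works.

Equation (8) also applies to logical gates modeled by independent syndromes $s$ and conditional logical Pauli channels $\mathcal P_s$. In that case $\gamma$ is a logical noise rate, and the post-processing may use the syndromes.

### A.2 Proof of Lemma 3

Put $G(z)=F(z/r)$ and $z_j=rw_j$. Then $\|G\|\le1$ on the closed unit disc, and $G(r)=F(1)$. Define

$$B(z)=\prod_{j=0}^{\ell}\frac{z-z_j}{1-z_jz},\qquad c_j=\frac{B(r)\,(1-r^2)}{B'(z_j)\,(r-z_j)(1-rz_j)} .$$

Consider the integral

$$I=\frac1{2\pi i}\oint_{|z|=1}\frac{G(z)}{B(z)}\,\frac{1-r^2}{(z-r)(1-rz)}\,dz=\frac1{2\pi}\int_0^{2\pi}\frac{G(e^{i\varphi})}{B(e^{i\varphi})}\,\frac{1-r^2}{|1-re^{i\varphi}|^2}\,d\varphi .$$

On the unit circle $|B|=1$, and the Poisson kernel has mean 1. Hence $\|I\|\le1$.

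The poles inside the circle are $r,z_0,\dots,z_\ell$, and they are at most simple. The residue theorem gives

$$G(r)-\sum_jc_jG(z_j)=B(r)\,I .$$

Each factor $(r-z_j)/(1-rz_j)$ lies in $(0,r]$. So $0<B(r)\le r^{\ell+1}$, which proves the error bound.

For the coefficients, note that $0<1-z_iz_j\le1$. Therefore

$$|B'(z_j)|\ge\prod_{i\ne j}|z_j-z_i|=(rw_*/\ell)^\ell\,j!\,(\ell-j)! .$$

We also have $r-z_j\ge r/2$ and $1-rz_j\ge1-r^2$. Combining these bounds,

$$\sum_j|c_j|\le\sum_j\frac{2(\ell/w_*)^\ell}{j!\,(\ell-j)!}=\frac{2(2\ell/w_*)^\ell}{\ell!}\le(2e/w_*)^\ell,$$

where the last step uses $\ell!\ge e(\ell/e)^\ell$. Each $c_j$ is a product of $O(\ell)$ factors, so all of them can be computed in $O(\ell^2)$ operations. $\square$
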